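\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BigO}[1]{\ensuremath{\mathcal{O}(#1)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{property}{Property}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\textbf{The Medial Axis of a Multi-Layered Environment\\ in Optimal Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Characters in a simulated building walk on surfaces that may pass over one another. The \emph{medial axis} of such a \emph{multi-layered environment} (MLE), with distances measured in projection on the ground, supports path planning for disks of every radius. Van Toll, Cook, van Kreveld and Geraerts computed it in \BigO{n\log n\log k} time for $n$ boundary vertices and $k$ connections between layers. They asked whether a connection can be opened in linear time, which would give \BigO{n\log n}.

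We show that it can, deterministically, and then go further. We compute the medial axis in \BigO{n+h\log h} deterministic time, where $h=\BigO{n}$ is the number of independent cycles in the free space. The bound does not depend on the number of layers or connections, and it is optimal in both $n$ and $h$. To our knowledge, it is new even for a planar polygon with $h$ holes.

The Explicit Corridor Map navigation mesh is obtained within the same time.
\end{abstract}

\section{Introduction}

A simulation of pedestrians needs a map of the places where they can walk. In a station or a stadium, these places cannot be drawn in the plane without overlap. A \emph{multi-layered environment} (MLE) describes them as planar \emph{layers} joined along \emph{connections}, each of which projects to a line segment on the ground. The \emph{medial axis} of an MLE consists of the points with more than one nearest obstacle. Together with those obstacles it forms the Explicit Corridor Map (ECM), a navigation mesh for characters of arbitrary radius \cite{Geraerts,Toll11}.

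Van Toll, Cook, van Kreveld and Geraerts \cite{Toll18} construct the medial axis of each layer with all connections treated as obstacles, and then \emph{open} the connections one by one. Opening a connection surrounded by $m$ arcs takes them \BigO{m\log m} time. The total is \BigO{n\log n\log k} for $n$ boundary vertices and $k$ connections. We know of no later improvement. They leave open whether \BigO{m} time per connection, and hence \BigO{n\log n} in total, is possible.

Even that would not be the end of the problem, since a simple polygon needs only linear time \cite{CSW}. We show that the superlinear cost is determined by the topology alone. Let $h$ be the first Betti number of the free space. For a planar polygon, this is the number of holes. For a connected MLE with $l$ connected layers, it is the total number of holes in the layers plus $k-l+1$. A spiral ramp has $h=0$, however often it winds.

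\subsection{Contributions}

All algorithms are deterministic and run on a real RAM. The input need not be in general position.
\begin{itemize}
\item We open a connection in \BigO{m} time, which answers the question of \cite{Toll18} and yields an \BigO{n\log n} algorithm (Section~\ref{s:open}).
\item We compute the medial axis of any MLE in \BigO{n+h\log h} time (Theorem~\ref{th:main}).
\item We show that this is optimal, even if every layer is a rectangle (Theorem~\ref{th:lower}).
\item We obtain the ECM within the same bound, and we also handle walkable environments that have not been divided into layers (Section~\ref{s:ecm}).
\end{itemize}

\section{Related Work on Medial Axes}

\subsection{Planar Environments}

A plane sweep computes the medial axis of a planar environment in \BigO{n\log n} time \cite{Fortune}. For a simple polygon, Devillers \cite{Devillers} achieved \BigO{n\log^*n} expected time. Chin, Snoeyink and Wang \cite{CSW} achieved deterministic linear time, building on Aggarwal et al.\ \cite{AGSS} and on the pseudo-normal histograms of Klein and Lingas \cite{KL}. We use their algorithm as a subroutine and adapt their histogram decomposition in Lemma~\ref{l:acyclic}. For polygons with holes, Chan \cite{Chan} recently obtained the bound \BigO{n+h\log h} for \emph{triangulation}.

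Opening a connection resembles deleting a Voronoi site. Point sites can be deleted in linear time \cite{AGSS}. Khramtcova and Papadopoulou \cite{KP} studied segment sites, and Junginger and Papadopoulou \cite{JP} gave an expected linear-time deletion for abstract Voronoi diagrams. These methods assume that all sites lie in one plane.

\subsection{Overlapping Environments}

The first construction for MLEs \cite{Toll11} projected all neighbors of a connection onto one plane. In \cite{Toll18} it was shown that this can fail, and the projection was replaced by a sweep. From \cite{Toll18} we take the influence zone of a connection, its treatment as two one-sided problems followed by a Shamos--Hoey merge \cite{SH}, and the rule of opening the cheapest connection first. Our linear-time solution of the one-sided problem is new.

Intrinsic Delaunay triangulations have been studied for polygons glued by arbitrary isometries \cite{Portalgons,Dubois}. The running times there depend on the aspect ratio of the input, and Dubois \cite{Dubois} shows that this is unavoidable. The common ground plane of an MLE removes this difficulty.

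\section{Preliminaries: Two Results in 2D}

Besides elementary facts, such as the linear-time triangulation of monotone and star-shaped polygons, we use two theorems.

\begin{theorem}[Chin, Snoeyink and Wang \cite{CSW}]\label{th:csw}
The medial axis of a simple polygon with $n$ vertices can be computed in \BigO{n} deterministic time.
\end{theorem}

\begin{theorem}[Chan \cite{Chan}]\label{th:chan}
A polygon with $n$ vertices and $h$ holes can be triangulated in \BigO{n+h\log h} deterministic time.
\end{theorem}

As noted in \cite{Chan}, the second theorem extends to plane straight-line graphs with $h$ components, so holes may degenerate to points or segments. We need it only to triangulate the input layers.

\section{Definitions of Surfaces and Their Medial Axis}

\subsection{Surfaces}

Heights play no role in projected distances. We therefore work in an abstract setting, which also contains the auxiliary environments built by our algorithm.

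\begin{definition}[Surface]
A \emph{surface} $S$ is a set of $|S|$ triangles in the plane, some of whose sides are glued in pairs. Two glued sides coincide in the plane, and their triangles lie on opposite sides of them. The unglued sides are the \emph{edges} of $S$. The edges and all vertices are \emph{obstacles}, and all other points are \emph{free}. We write $h(S)$ for the cycle rank of the adjacency graph of the triangles. We call $S$ \emph{acyclic} if $h(S)=0$.
\end{definition}

Points are identified only through the gluing, so distinct points may have the same projection in the plane. The angle at a vertex may exceed $2\pi$, and $S$ may be disconnected. We write $X(p)$, $Y(p)$ and $|p-q|$ for coordinates and distances of projections. The number $h(S)$ is the first Betti number of the free space. Counting sides shows that a surface with $b$ edges has at most $b+2h(S)$ triangles.

An MLE is given by the boundary cycles of each connected part of each layer, and by the two edges that each connection joins. As in \cite{Toll18}, $n$ counts the vertices of all layers. Triangulating the layers and gluing along the connections produces a surface of size \BigO{n}. Its path metric is the projected distance of \cite{Toll18}.

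A \emph{chord} is an open segment of free points whose endpoints are obstacles. For a set $\Lambda$ of disjoint chords, $S|\Lambda$ is the surface obtained by cutting along them, so that each chord becomes two edges. We then call these chords \emph{closed}, and we \emph{open} a chord by gluing its two edges again. We always regard the endpoints as vertices. Cutting does not increase $h$.

\subsection{Medial Axis}

An \emph{empty disk} is a set of free points that projects homeomorphically onto an open disk. Let $D(z)$ be the largest empty disk centered at $z$. Its radius $\rho(z)$ is the \emph{clearance} of $z$. A radius of $D(z)$ that ends at an obstacle is a \emph{spoke}, and its end is a \emph{contact} of $z$ and of $D(z)$. A segment in $D(z)$ between two contacts is a \emph{bridge}.

\begin{definition}[Medial axis]
The \emph{medial axis} of $S$ is the closure of the set of free points with at least two contacts.
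\end{definition}

\begin{property}[Lifting]\label{p:lift}
A path that starts in an empty disk, and projects into the projection of that disk, stays in the disk. Hence, if two empty disks meet, no contact of one projects into the other. In particular, if $z$ and $z'$ lie on one chord and $q$ is a contact of $z'$, then $|z-q|\ge\rho(z)$.
\end{property}

The first statement holds because the projection is locally injective at free points. For the last, two disks centered on a chord that overlap in projection already overlap on the chord.

\begin{property}[Non-crossing]\label{p:cross}
An interior point of a spoke has only one contact, so spokes do not cross. Bridges of distinct points are equal or have disjoint interiors.
\end{property}

Indeed, if two such bridges meet, then by Property~\ref{p:lift} they lie on opposite closed sides of the radical line of the two disks.

\begin{property}[Diameter]\label{p:diam}
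A chord that meets an empty disk crosses the diameter perpendicular to it.
\end{property}

Locally, $\rho$ is a minimum of planar distances to edges and vertices. The medial axis is therefore a graph of straight and parabolic \emph{arcs}. Its \emph{nodes} are the convex corners of $S$, the points with three or more contacts, and the points on it with a spoke perpendicular to an edge at an endpoint of that edge. The spokes of one arc sweep a \emph{cell}, a simple polygon with at most six sides. The cells subdivide $S$. We call this subdivision, together with the arcs, the \emph{diagram} of $S$.

Walking along a segment through a diagram takes constant time per spoke crossed, where passing a node counts as crossing all its spokes. When we assemble a diagram from parts, we erase redundant boundaries in time linear in the size of the parts.

\begin{lemma}[cf.\ \cite{Toll18}]\label{l:size}
The diagram of $S$ has size \BigO{|S|}.
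\end{lemma}
\begin{proof}
Moving along spokes retracts the free space onto the medial axis, which thus has cycle rank $h(S)=\BigO{|S|}$. Its leaves are convex corners, and each edge of $S$ accounts for at most two nodes of degree two. Euler's formula bounds the remaining nodes and the arcs.
\end{proof}

\subsection{Decompositions}

A \emph{wall} is a vertical chord with at least one end at a vertex. The walls cut $S$ into trapezoids, its \emph{vertical decomposition}. The horizontal decomposition is defined likewise. The next lemma is the analogue of a result of Fournier and Montuno \cite{FM}.

\begin{lemma}\label{l:trap}
The vertical decomposition of an acyclic surface can be computed in linear time. Conversely, a vertical decomposition yields a triangulation in linear time.
\end{lemma}
\begin{proof}
Break ties in $X$ by a symbolic shear, and discard trapezoids of width zero at the end. Root each tree of triangles and work upwards. For the side $d$ that a triangle shares with its parent, we list the edges seen vertically from $d$, looking away from the root. An edge has a list with one entry. One side of the triangle spans the $X$-range of the other two. If it is $d$, concatenate the other two lists. Otherwise, merge the list of this long side with that of the third side, starting at their common vertex, until the latter is exhausted. What remains is the list of $d$. At the root, merge everything. Each merge step reports a trapezoid and consumes an entry, so the time is linear.

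Conversely, in each trapezoid, join the lowest vertices on its two vertical sides, and also the highest ones. The middle part is convex. The lower or upper parts along any one edge together form a monotone polygon. Triangulate all these polygons.
\end{proof}

In particular, we can cut an acyclic surface along walls, or erase boundary vertices of angle $\pi$ from it, in linear total time. Interior vertices are erased as in Kirkpatrick's hierarchy \cite{Kirk}.

\begin{lemma}\label{l:erase}
Suppose that a triangulation with $N$ triangles has marked interior vertices of angle $2\pi$. A triangulation without them can be found in \BigO{N+t\log N} time, where $t$ is its size.
\end{lemma}
\begin{proof}
When $j$ marked vertices remain, there are $t+2j$ triangles, so one of these vertices has degree at most $6+3t/j$. Find one of minimum degree using buckets, remove it, and triangulate the star-shaped polygon around it. Sum over $j$.
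\end{proof}

Finally, let $A$ be a set of points and segments on one side of a segment $e$, sorted along $e$. The \emph{cap} of $A$ over $e$ is the square erected on $e$ on that side, minus the closure of the rays that start in $A$ and point perpendicularly away from $e$. It is an acyclic surface in which each isolated point of $A$ is the tip of a slit.

\begin{property}[Cap]\label{p:cap}
Let an open disk meet the line of $e$ only inside $e$, and let its center lie on that line or on the side opposite to $A$. If the disk avoids $A$, then its part on the side of $A$ lies in the cap.
\end{property}

\section{Opening Connections}\label{s:open}

In this section we open one chord in linear time. The obstacles around the chord may overlap in projection, so Theorem~\ref{th:csw} cannot be applied to them all at once. Instead, we cover the problem by one histogram and a number of star-shaped polygons of linear total size.

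\subsection{Properties of a Closed Connection}

Let $C$ be a chord of $S$, and suppose that we have the diagram of $S|C$. Place $C$ on the $X$-axis, with left endpoint $a$ and right endpoint $b$. We identify points of $C$ with their $X$-coordinates.

For $x\in C$, let $D_x$ be the largest empty disk of $S|C$ that touches $C$ at $x$ from above, and let $r^+(x)$ be its radius. The centers of these disks form the upper \emph{beach line}, a monotone sequence of arcs. If $D_x$ has exactly one contact other than $x$, we call it $q(x)$. This fails only at nodes. Define $r^-$ and the lower beach line symmetrically, and let $m$ be the number of arcs on both beach lines. The \emph{influence zone} is
\[ Z=\{w : X(w)\in C,\ -r^-(X(w))<Y(w)<r^+(X(w))\}. \]

Let $S^+$ be $S|C$ with a large rectangle glued from below to the upper copy of $C$. Write $\rho^+$ and $D^+$ for its clearance and disks. Let $Z^+$ be $Z$ with the lower beach line replaced by a horizontal line below it. The rectangle is so large that only $a$ and $b$ can be contacts on it for points of $Z^+$. Define $S^-$, $\rho^-$ and $Z^-$ symmetrically.

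\begin{lemma}\label{l:zone}
(i) Opening $C$ changes the clearance only in $Z$, where it becomes $\min(\rho^+,\rho^-)$.

(ii) Let $w\in Z^+$. Then $\rho^+(w)>|Y(w)|$. A spoke of $w$ in $S^+$ either ends at $a$ or $b$ without leaving $Z^+$, or it leaves $Z^+$ once, at the center of a disk $D_x$ with $x\in D^+(w)$, and ends at $q(x)$.
\end{lemma}
\begin{proof}
An empty disk that meets $C$ meets the axis only inside $C$, since $a$ and $b$ are obstacles. So $D(w)$ meets $C$ exactly when $X(w)\in C$ and the closed disk around $w$ that touches $C$ is free, that is, when $w\in Z$. The same reasoning applies to $S^+$ and $Z^+$. A disk crossing $C$ is empty exactly when its upper and lower parts are, which gives (i).

For (ii), move $w$ along the spoke, so that the disk shrinks towards the contact. If the contact is $a$ or $b$, the disk keeps crossing $C$. Otherwise the contact is above the axis. At one moment the disk then touches $C$ from above, and it equals some $D_x$.
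\end{proof}

\subsection{Computing a Single Part}

We compute the diagram of $S^+$ inside $Z^+$, first below the axis and then above it.

\begin{lemma}\label{l:below}
The diagram of $S^+$ in $Z^+\cap\{Y\le0\}$ can be computed in \BigO{m} time.
\end{lemma}
\begin{proof}
Along each arc of the upper beach line, the bridges from $x$ to $q(x)$ sweep a triangle or a trapezoid. At a node above $x$ where the one-sided limits of $q$ differ, insert the triangle formed by $x$ and these two limits. By Property~\ref{p:cross}, these polygons are glued from left to right into an acyclic surface $W$ of size \BigO{m}. Its edges are parts of $C$, parts of obstacles, and \emph{outer} bridges, which have no endpoint in $C$. Using Lemma~\ref{l:trap}, find the sorted set $A$ of obstacle points of $S$ that are vertically visible from $C$ in $W$.

Let $w\in Z^+$ with $Y(w)\le0$. The projection of $D^+(w)$ avoids $A$. Otherwise the vertical segment from $C$ to a point of $A$ would stay in $D^+(w)$, by Property~\ref{p:lift}.

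We claim that every contact $q\ne a,b$ of $w$ belongs to $A$. By Lemma~\ref{l:zone}, $q=q(x)$ with $x\in D^+(w)$. Consider the triangle with corners $x$, $q$ and the foot of $q$ on $C$. Apart from $q$, it lies in $D^+(w)$. An outer bridge that met it elsewhere than at $q$ would traverse the whole disk, and would thus meet the base of the triangle or the bridge $xq$. Both are impossible. Since the bridge $xq$ lies in $W$, so does the triangle. This proves the claim.

Let $H$ be the union of the rectangle and the cap of $A$ over $C$. By Property~\ref{p:cap} and the claim, $H$ has the same clearance as $S^+$ at all these points $w$. Widen the slit at each isolated point $q\in A$ to a wedge whose half-angle has tangent at most $Y(q)/|a-b|$, and which is thin enough to miss its neighbors. Every direction $v$ in the wedge has $(q-w)\cdot v\ge0$, so the disks still avoid it. Now $H$ is a simple polygon. Apply Theorem~\ref{th:csw} and clip the result.
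\end{proof}

We now know the spokes in $S^+$ of all points of $C$. They do not cross, and they vary continuously except at \BigO{m} points with several contacts. Hence they sweep all of $Z^+$ above the axis, except for one \emph{pocket} for each such point $z$ and each pair $p,p'$ of consecutive contacts of $z$.

The pocket $K$ is the open region bounded by the spokes $zp$ and $zp'$ and by the beach line over an open interval $I_K$. If $p=a$ or $p'=b$, a vertical side of $Z^+$ completes its boundary. The intervals $I_K$ are disjoint. Lemma~\ref{l:zone} gives $I_K\subset D^+(z)$, and therefore
\begin{equation}\label{e:foot}
|X(w)-z|<\rho^+(z)\qquad\text{for all }w\in K.
\end{equation}

\begin{lemma}\label{l:pocket}
The diagram of $S^+$ in $K$ can be computed in time linear in the number of arcs over $I_K$.
\end{lemma}
\begin{proof}
Let $A_K$ be the closure of $\{q(x):x\in I_K\}\cup\{p,p'\}$. A spoke from a point of $K$ cannot cross $zp$ or $zp'$. By Lemma~\ref{l:zone}, all contacts of points of $K$ are thus in $A_K$.

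Let $D$ be one of the disks $D^+(w)$ with $w\in K$, or $D_x$ with $x\in I_K$. Call its center $w$ and its radius $r$. Then $r\ge|Y(w)|$, and \eqref{e:foot} holds in both cases. So $D$ meets $D^+(z)$ near the foot of $w$, and
\begin{equation}\label{e:power}
|z-w|^2-r^2\ \le\ (X(w)-z)^2\ <\ \rho^+(z)^2.
\end{equation}
The left side is the power of $z$ with respect to $D$. Hence any ray from $z$ that meets the closure of $D$ first does so inside $D^+(z)$. By Property~\ref{p:lift}, all points and contacts of $D$ are visible from $z$ along free segments.

The set visible from $z$ projects injectively, and it contains nothing behind a visible obstacle. Let $Q$ be a large square around $z$, minus the rays that start in $A_K$ and point away from $z$. Then each $D^+(w)$ with $w\in K$ projects into $Q$ and touches its boundary. So $Q$ and $S^+$ have the same clearance on $K$. Moreover, the bridges $xq(x)$, continued by these rays, are non-crossing curves from the axis to infinity in the upper half-plane. Thus $A_K$ is already sorted by angle around $z$, from $p$ to $p'$, and we can build $Q$ in linear time.

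It remains to widen the slits of $Q$. For $q\in A_K$ and $w\in K$, \eqref{e:power} gives
\[ 2(q-w)\cdot(q-z)=|q-w|^2+|q-z|^2-|z-w|^2>|q-z|^2-\rho^+(z)^2\ge0. \]
If $q$ is an isolated point other than $p$ and $p'$, then it is not a contact of $z$, so the last difference is positive. As $|q-w|$ is bounded by the size of the square, this gives an explicit angle by which we can widen the slit at $q$ while keeping $(q-w)\cdot v\ge0$ for all directions $v$ in the wedge. The pocket is connected and visible from $z$, so it lies in the angle $pzp'$, which is at most $\pi$. We may therefore widen the slits at $p$ and $p'$ away from this angle, with the same inequality. Choose all wedges thin enough to miss their neighbors.

Now $Q$ is a simple polygon. Apply Theorem~\ref{th:csw} and clip the result by walking along the boundary of $K$. By Lemma~\ref{l:zone}, each spoke crosses it at most once.
\end{proof}

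\subsection{Merging the Two Parts}

\begin{theorem}\label{th:open}
A chord whose beach lines have $m$ arcs can be opened in \BigO{m} time.
\end{theorem}
\begin{proof}
Lemmas~\ref{l:below} and~\ref{l:pocket} give the diagram of $S^+$ in $Z^+$ in \BigO{m} time, and symmetrically that of $S^-$ in $Z^-$. We merge them as in \cite{Toll18,SH}.

Put $f=(\rho^+)^2-(\rho^-)^2$ on $Z$. Along a vertical line, its derivative is $2(Y(q^-)-Y(q^+))\le0$, where $q^\pm$ are contacts in $S^\pm$. Also, $f$ is negative on the upper beach line and positive on the lower one. So a monotone curve $\mu$ separates $\{f>0\}$ from $\{f\le0\}$. By Lemma~\ref{l:zone}, we must keep the first diagram above $\mu$ and the second below it.

Along a spoke of either diagram, $\rho^+-\rho^-$ is monotone, so $\mu$ crosses the spoke at most once. If $\mu$ meets it in two points, the one nearer to the contact has only one contact in $S$. This must be $a$ or $b$, and $\mu$ then runs along the normal of an edge there. So $\mu$ enters each cell \BigO{1} times, and it has constant complexity within each pair of cells. Find one point of $\mu$ by walking along the vertical line through the middle of $C$, and trace $\mu$ from there in both directions. This takes \BigO{m} time, as does inserting the result into the diagram of $S|C$.
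\end{proof}

\subsection{Opening Many Connections}

The greedy order of \cite{Toll18} now gives the bound asked for there.

\begin{corollary}\label{c:nlogn}
The diagram of a surface of size $N$ can be computed in \BigO{N\log N} time.
\end{corollary}
\begin{proof}
Close all glued sides and compute the diagram of each triangle. When $j$ chords are closed, Lemma~\ref{l:size} shows that one of them has $m=\BigO{N/j}$. Keep the chords in buckets by their value of $m$, and always open one with the smallest value. Finding it and updating the buckets costs \BigO{m}. The total is $\sum_j\BigO{N/j}$.
\end{proof}

Some sets of chords are cheaper to open. The proof uses the sampling argument of Clarkson and Shor \cite{CS}, but only in the analysis.

\begin{lemma}\label{l:shallow}
Suppose that every empty disk of $S$ meets at most $c=\BigO{1}$ chords of $\Lambda$. Given the diagram of $S|\Lambda$, we can compute that of $S$ in \BigO{|S|+|\Lambda|} time.
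\end{lemma}
\begin{proof}
Open the chords in any order. It suffices to count the pairs $(z,C)$ in which $z$ is an interior node of a beach line of $C$ at the moment when $C$ is opened. Let $D$ be the disk of $z$ at that moment. Then $z$ is a node because of $C$ and at most two other obstacles. It is such a node in every $S|R$ for which $R$ contains the at most three chords among these obstacles, and none of the at most $c$ chords that meet $D$. A uniformly random $R\subseteq\Lambda$ has this property with probability at least $2^{-c-3}$. By Lemma~\ref{l:size}, every $S|R$ has only \BigO{|S|+|\Lambda|} pairs of a node and a contact. The bound follows.
\end{proof}

\section{The Medial Axis in Optimal Time}

\subsection{Construction Algorithm Outline}

The plan is to cut the surface until it is acyclic, solve the acyclic problem in linear time, and undo the cuts. The cuts must be chosen so that every spoke crosses few of them. We find such cuts in a coarse surface of size \BigO{h}, to which Corollary~\ref{c:nlogn} can be applied. The steps are as follows.
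\begin{enumerate}
\item Triangulate the layers to obtain a surface $S$.
\item Trim acyclic parts off $S$, along vertical and then horizontal chords, until the rest $M$ is bounded by \BigO{h} staircases (Section~\ref{s:trim}).
\item Enlarge $M$ to a surface $S'$ of size \BigO{h}. Use its diagram to choose cuts, and transfer these to $M$ (Section~\ref{s:necks}).
\item Compute the diagrams of $M$ and of the trimmed parts (Sections~\ref{s:acyclic} and~\ref{s:glue}).
\item Open the chords of step 2.
\end{enumerate}

\subsection{Acyclic Surfaces}\label{s:acyclic}

\begin{lemma}\label{l:acyclic}
The diagram of an acyclic surface $S$ can be computed in \BigO{|S|} time.
\end{lemma}
\begin{proof}
Assume that $S$ is connected, and compute its vertical and horizontal decompositions. We cut $S$ into \emph{pieces} along chords called \emph{windows}. The first piece is any vertical trapezoid, and its walls are windows. Let $w$ be a window, say a horizontal one. It separates $S$. Take the trapezoids of the vertical decomposition through which $w$ passes. The part of their union beyond $w$ is a new piece. Their walls that lie beyond $w$ and do not cross it become windows, the children of $w$. For a vertical window, use the horizontal decomposition instead. The windows are disjoint walls, so there are \BigO{|S|} of them, and the pieces form a tree.

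An open convex set of free points meets each piece in a convex set, which has at most two horizontal and two vertical sides. A vertical trapezoid meets no vertical window. Since each window is perpendicular to its parent, the trapezoid meets at most two horizontal ones. The symmetric statement holds for horizontal trapezoids. Hence the pieces have linear total size and are found in linear time, by following each window from its vertex.

An empty disk cannot meet a window $w_1$, a child $w_2$ of $w_1$, and a child $w_3$ of $w_2$. Indeed, $w_2$ separates $w_1$ from $w_3$, whereas by Property~\ref{p:diam} both $w_1$ and $w_3$ cross the diameter parallel to $w_2$. So the disk meets at most two windows of the highest piece that it meets, and at most four of their children. By Lemma~\ref{l:shallow}, it suffices to compute the diagram of each piece in linear time.

A piece on a horizontal window is a monotone polygon. It is simple, except for a vertical slit wherever two consecutive trapezoids both extend past the end $v$ of the wall between them. At each such $v$, cut off the thin triangle of the left trapezoid that lies along the slit, using a chord from $v$. Give all these chords the same sufficiently steep slope. Theorem~\ref{th:csw} applies to what remains and to the triangles. A free segment that enters one of these triangles cannot leave it, so by Property~\ref{p:diam} an empty disk meets at most two of the new chords. Open them by Lemma~\ref{l:shallow}.
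\end{proof}

\subsection{Cuts That Few Spokes Cross}\label{s:glue}

The next lemma allows a disk to meet many chords, as long as each single spoke crosses few.

\begin{lemma}\label{l:glue}
Let $P=S|\Delta$ be acyclic, and suppose that every spoke of $S$ crosses at most $c=\BigO{1}$ chords of $\Delta$. Given $P$, the diagram of $S$ can be computed in \BigO{|P|} time.
\end{lemma}
\begin{proof}
Each chord of $\Delta$ gives two edges $e,\bar e$ of $P$. We build acyclic surfaces $U_0,\dots,U_c$ with clearance functions $\rho_0,\dots,\rho_c$. The surface $U_t$ is $P$ with the cap of a set $A_e^t$ glued to the outside of each such edge $e$. We start with $A_e^0=\emptyset$. For $t\ge1$, the set $A_e^t$ consists of the projected contacts in $U_{t-1}$ of the points of $\bar e$, keeping only those strictly on the side of $\bar e$ on which $P$ lies. Thus each round passes obstacles across one more chord.

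\emph{Running time.} Compute the diagram of $U_{t-1}$ by Lemma~\ref{l:acyclic}, and walk along every $\bar e$. A segment that enters a cap cannot leave it, so each spoke crosses at most two of these edges. The walks thus take \BigO{|U_{t-1}|} time. They report the contacts in sorted order: if $z,z'\in\bar e$ have contacts $q,q'$, then Property~\ref{p:lift} gives $|z-q|\le|z-q'|$ and $|z'-q'|\le|z'-q|$, so $(z'-z)\cdot(q'-q)\ge0$. Hence $|U_t|=\BigO{|U_{t-1}|}$, and all rounds together take \BigO{|P|} time.

\emph{We have $\rho_t\ge\rho$ on $P$.} Let $z\in P$, possibly on an edge from $\Delta$. The chords cut $D(z)$ into convex faces. Each edge $e$ that bounds the face of $z$ cuts off a circular segment on the side away from $z$. By Property~\ref{p:cap}, it suffices to show that this segment avoids $A_e^t$. Suppose that it contains $q\in A_e^t$, so that $t\ge1$. The segment $zq$ meets the chord in a point $z'$, which we view as a point of $\bar e$. By induction on $t$,
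\[ |z'-q|<\rho(z)-|z-z'|\le\rho(z')\le\rho_{t-1}(z'). \]
But $q$ is a contact in $U_{t-1}$ of some point of $\bar e$. This contradicts Property~\ref{p:lift}.

\emph{We have $\rho_c=\rho$ on $P$.} Consider a spoke of $S$ that starts at $z\in P$, runs into $P$, crosses at most $t$ chords, and ends at $q$. We claim that $\rho_t(z)=\rho(z)$ and that $q$ is a projected contact of $z$ in $U_t$. By the previous paragraph, it suffices to show that the spoke reaches an obstacle of $U_t$ at $q$ or earlier. This is clear if it crosses no chord. Otherwise, let it first leave $P$ through $e$. The rest is a spoke from a point of $\bar e$ with at most $t-1$ crossings. By induction $q\in A_e^t$, which proves the claim.

Finally, clip the diagram of $U_c$ to $P$, and glue each $e$ to $\bar e$ by merging the two sorted lists of crossings. The result describes $\rho$ on all of $S$, and hence the diagram. Each piece of $A_e^t$ carries a pointer to the obstacle from which it came.
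\end{proof}

\subsection{Trimming the Boundary}\label{s:trim}

Traverse the edges of a surface with the free space on the left. Keep track of their direction as a real number that changes by $\pi-\theta$ at a vertex of angle $\theta$. A path of edges is an \emph{$X$-chain} if its directions lie in one interval $[j\pi-\frac\pi2,j\pi+\frac\pi2]$, and a \emph{$Y$-chain} if they lie in one interval $[j\pi,(j+1)\pi]$, with $j\in\mathbb Z$. A \emph{staircase} is a path that is both, so its directions lie in one closed quadrant.

The following reduction is in the spirit of the corridor structure of a polygonal domain \cite{KMM}. We use axis-parallel cuts because they can be undone by Lemma~\ref{l:shallow}.

\begin{lemma}\label{l:trim}
Let $h(S)\le h$. In \BigO{|S|} time, we can cut $S$ along vertical chords into an acyclic surface and a surface $S_1$ whose edges form \BigO{h} $X$-chains. Every empty disk of $S$ meets at most two of these chords. If the edges of $S$ form \BigO{h} $Y$-chains, then so do those of $S_1$. The same holds with the two axes exchanged.
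\end{lemma}
\begin{proof}
Cut at most $h$ glued sides, called \emph{doors}, to make $S$ acyclic. Compute the vertical decomposition of the result, whose trapezoids form a forest $T$. The trapezoids along either copy of a door form a path in $T$. Mark these at most $2h$ paths, and let $T^*$ be the union of the smallest subtrees that connect the marked trapezoids in each tree.

Call a trapezoid of $T^*$ \emph{special} if it ends a marked path or its degree in $T^*$ is not two. As $T^*$ has at most $4h$ leaves, the number and total degree of the special trapezoids are \BigO{h}. Any other trapezoid of $T^*$ is \emph{turning} if its two walls in $T^*$ lie on the same vertical side. \emph{Keep} those trapezoids that can be reached in $T^*$ from a special one without entering a turning one. This includes all marked trapezoids.

A \emph{lid} is a wall between a kept trapezoid and one that is not kept. No lid ends in the interior of a door, since both its trapezoids would then be marked. So lids are chords of $S$. Cut along them, triangulate by Lemma~\ref{l:trap}, and glue the doors again. The kept trapezoids form $S_1$, and the others form an acyclic surface.

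A horizontal segment that leaves $S_1$ cannot return. While outside, it meets no door and follows a path in $T$. To return, it would have to traverse a turning trapezoid through two walls on the same side. Property~\ref{p:diam} now gives the bound of two lids per disk.

Besides the special trapezoids, $S_1$ consists of \BigO{h} paths of trapezoids, each entered and left on opposite sides. The top and the bottom of such a path are $X$-chains. A special trapezoid is convex and contributes a number of chains linear in its degree. Removing the door edges breaks the chains \BigO{h} times. So there are \BigO{h} $X$-chains.

Finally, suppose that the edges of $S$ form \BigO{h} $Y$-chains. Only \BigO{h} lids belong to $T^*$. Every other lid cuts off a \emph{bay}, a topological disk bounded by the lid and a path of edges of $S$. These paths do not overlap, so only \BigO{h} of them contain an endpoint of a chain. Break the new boundary at all these exceptional lids and at the old endpoints. Each remaining lid replaces a subpath of one chain. Let $\phi_1,\phi_2$ be the first and last directions of this subpath, and let $\beta_1,\beta_2>0$ be the angles of the bay at the two ends of the lid. The boundary of the bay turns by $2\pi$, so $\beta_1+\beta_2=\phi_2-\phi_1$. The lid therefore has direction $\phi_1+\beta_1=\phi_2-\beta_2\in(\phi_1,\phi_2)$, and the later directions are unchanged. The chain remains a $Y$-chain.
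\end{proof}

\subsection{Choosing the Cuts}\label{s:necks}

We first find good cuts in a surface whose diagram we can afford to compute. They play the role of the edges of a Euclidean minimum spanning tree, whose diametral disks are known to have bounded overlap in the plane.

\begin{lemma}\label{l:necks}
For a surface $S'$ of size $N$, we can compute in \BigO{N\log N} time a set $\Gamma$ of disjoint chords, called \emph{necks}, and the surface $S'|\Gamma$, such that:
\begin{enumerate}
\item[(i)] $S'|\Gamma$ is acyclic and has size \BigO{N};
\item[(ii)] each $\gamma\in\Gamma$ is a diameter of an empty disk $D_\gamma$;
\item[(iii)] no point lies in more than $36$ of these disks.
\end{enumerate}
\end{lemma}
\begin{proof}
Compute the diagram by Corollary~\ref{c:nlogn}. Weight each arc by the minimum of $\rho$ on it, and take a maximum spanning forest. For each arc outside the forest, choose a point $z$ on it that attains this minimum. Then $z$ also minimizes $\rho$ on the fundamental cycle $\sigma$ of the arc.

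A branch of the medial axis leaving $z$ bisects an angle $\varphi$ between consecutive spokes, and $\rho$ has derivative $-\cos(\varphi/2)$ along it. Both branches of $\sigma$ therefore have $\varphi\ge\pi$. So $z$ has exactly two spokes, and they form a diameter $\gamma$ of $D(z)$. These diameters are the necks. A neck meets the medial axis only at its center, where the axis has degree two. Hence the centers are distinct, the necks are disjoint, and $\sigma$ crosses $\gamma$ once and no other neck.

The free space of $S'|\Gamma$ retracts along spokes onto a forest, so it is acyclic. To triangulate it, split the cells at the necks, triangulate the cells, and erase the free nodes by Lemma~\ref{l:erase}.

For (iii), suppose that a point $x$ lies in $37$ disks. Divide the directions at $x$ into six half-open sectors of $60^\circ$. Then two necks $p_1p_1'$ and $p_2p_2'$ have $p_1,p_2$ in one sector and $p_1',p_2'$ in one sector. Let their disks have radii $r_1\ge r_2$, and let $\sigma$ be the cycle of the first. All points of $\sigma$ have clearance at least $r_1$.

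For paths with obstacle endpoints, the parity of the number of crossings with $\sigma$ is a homotopy invariant. It is odd for $p_1xp_1'$ and even for $p_2xp_2'$, as these paths are homotopic to the necks. So it is odd for $p_1xp_2$ or for $p_1'xp_2'$, say the former. The planar triangle $p_1xp_2$ has diameter less than $2r_1$, because both sides at $x$ are that short and the angle between them is below $60^\circ$. Among the paths homotopic to $p_1xp_2$ that project into this triangle, take a shortest one. It exists by compactness, and it bends only at obstacles. Each of its free points thus lies on a chord shorter than $2r_1$ and has clearance below $r_1$. So the path misses $\sigma$, a contradiction.
\end{proof}

\begin{lemma}\label{l:stairs}
Let $M$ be a surface of size \BigO{n} with $h(M)\le h=\BigO{n}$, whose edges form \BigO{h} staircases. Its diagram can be computed in \BigO{n+h\log h} time.
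\end{lemma}
\begin{proof}
\emph{The coarse surface.} Consider a staircase that runs north-east, so that the free space is to its north-west. Sweep it in direction $(1,-1)$ up to a line of slope $1$ beyond it. This gives a monotone polygon, its \emph{pad}, which we glue to $M$ along the staircase. The other three types of staircase are treated symmetrically. Overlaps in the plane do not matter. The inner vertices of the staircases now have angle $2\pi$, and we declare them free.

The resulting surface $S'$ has \BigO{h} edges and $h(S')=h(M)$, so it has size \BigO{h}. Lemma~\ref{l:erase} triangulates it in $\BigO{n+h\log n}=\BigO{n+h\log h}$ time. Compute its necks $\Gamma$ by Lemma~\ref{l:necks}. The free space of $M$ is that of $S'$ minus the closed pads. Let $\Delta$ be the set of chords of $M$ in which the necks meet this free space. We verify the hypotheses of Lemma~\ref{l:glue}.

\emph{$M|\Delta$ is acyclic.} A free loop in $M|\Delta$ avoids $\Gamma$, so it is contractible in the free space of $S'$. Adding pads is a homotopy equivalence of free spaces, so the loop is contractible in that of $M$. Cutting along chords is injective on fundamental groups, so it is contractible in that of $M|\Delta$.

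\emph{Spokes cross few chords.} Suppose that a spoke of $M$ crosses the neck $\gamma$ at $z$. The clearance of $z$ in $M$ is at most its distance to either end of $\gamma$. So the rest of the spoke lies in $D_\gamma$, except possibly for its endpoint. A point close to the end of the spoke thus lies in the disks of all necks that the spoke crosses. There are at most $36$ of them, each crossed once.

\emph{Few staircase edges meet the necks.} A free segment of $S'$ that starts in a pad of the type above, and points south or east, stays in that pad. Let $u,v$ be points on a neck $\gamma$ that lie in pads of this type. Their axis-parallel bounding box lies in $D_\gamma$. Its south-east corner belongs to both pads, so the pads are equal. Hence each neck meets at most four pads, one of each type. The same argument applies to any vertical chord of $S'$.

The part of a staircase between two intersections with $\gamma$ projects into their bounding box. It therefore lies in $D_\gamma$, by Property~\ref{p:lift}. The number of staircase edges that meet $\gamma$ is thus at most $8$ plus the number of vertices of $M$ in $D_\gamma$. By Lemma~\ref{l:necks}(iii), the sum over all necks is \BigO{n}.

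\emph{Constructing $M|\Delta$.} Compute the vertical decomposition of $S'|\Gamma$. A pad that meets a trapezoid also meets its top or its bottom, and each of these is part of a neck or of an edge of a pad. So \BigO{1} staircases meet each trapezoid.

Walk along every staircase through the decomposition. A staircase crosses each wall at most once, and it meets each neck in sorted order. It therefore scans the boundary of each trapezoid that it visits, and the trapezoids along each neck that it meets, only \BigO{1} times. All walks together take \BigO{n} time. In each trapezoid, every pad is closed upwards or downwards. The rest of the trapezoid thus consists of monotone polygons, which we find by merging \BigO{1} sorted lists. Triangulate these polygons, glue them along the walls, and erase the vertices created in the interior of chords of $\Delta$, using Lemma~\ref{l:trap}.

This gives $M|\Delta$ in \BigO{n} time, and Lemma~\ref{l:glue} applies with $c=36$.
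\end{proof}

\subsection{Algorithm Correctness and Complexity}

\begin{theorem}\label{th:main}
The medial axis of a multi-layered environment with $n$ boundary vertices, whose free space has first Betti number $h$, can be computed deterministically in \BigO{n+h\log h} time. The same bound holds for any surface with $n$ triangles.
\end{theorem}
\begin{proof}
Closing the connections does not increase the first Betti number, so the layers have at most $h$ holes in total. Theorem~\ref{th:chan} therefore yields a surface $S$ of size \BigO{n} within the time bound.

Apply Lemma~\ref{l:trim} to $S$ with vertical chords to obtain $S_1$, and to $S_1$ with horizontal chords to obtain $M$. The edges of $M$ can be divided into \BigO{h} $X$-chains and also into \BigO{h} $Y$-chains. The common refinement consists of \BigO{h} staircases.

Lemma~\ref{l:stairs} gives the diagram of $M$, and Lemma~\ref{l:acyclic} gives the diagrams of the trimmed parts. Lemma~\ref{l:shallow} opens the horizontal chords, which yields the diagram of $S_1$. A second application opens the vertical chords, which yields the diagram of $S$. Both take \BigO{n} time.
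\end{proof}

\subsection{Lower Bound}

The matching lower bound is a variant of the usual reduction from sorting. It shows that the cost does not come from triangulating the layers alone.

\begin{theorem}\label{th:lower}
In the algebraic computation tree model, computing the medial axis of an MLE requires $\Omega(n+h\log h)$ time in the worst case. This holds even if there is only one layer, and also if every layer is a rectangle.
\end{theorem}
\begin{proof}
Reading the input takes $\Omega(n)$ time. For a permutation $\tau$ of $\{1,\dots,h\}$, place squares of side $1/(2h)$ with lower left corners $(i/h,4\tau(i))$ in the box $[-4,5]\times[0,4h+5]$. Subdivide the boundary of the box to reach any larger $n$.

If $\tau(j)=\tau(i)+1$, the midpoint of a shortest segment between squares $i$ and $j$ has contacts on exactly these two squares. So the planar graph of squares that share an arc contains the Hamiltonian path given by $\tau$. This graph has at most $3h$ edges, so one combinatorial output serves at most $2\cdot8^h$ permutations. The tree thus has at least $h!/(2\cdot8^h)$ leaves and depth $\Omega(h\log h)$.

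The vertical lines through the sides of the squares divide the environment into \BigO{h} rectangular layers. Their pattern of connections does not depend on $\tau$, so the argument also applies to this input.
\end{proof}

\section{Application: The Explicit Corridor Map}\label{s:ecm}

The ECM stores the medial axis together with the contacts of its nodes. Our diagram contains exactly this information.

\begin{corollary}
The ECM of an MLE can be computed in \BigO{n+h\log h} time.
\end{corollary}

The algorithm of \cite{Toll18} requires a division into layers as a preprocessing step. Ours can start from any triangle mesh of the \emph{walkable environment}, that is, of a surface in $\mathbb R^3$ whose vertical projection is locally injective away from its boundary. Every interior mesh vertex then has projected angle $2\pi$. Lemma~\ref{l:erase} and Theorem~\ref{th:main} give the following.

\begin{corollary}\label{c:mesh}
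Let a walkable environment be given by $N$ triangles, and let $n$ be its number of boundary edges plus $h$. Its medial axis and ECM can be computed in \BigO{N+n\log n} time.
\end{corollary}

\section{Conclusions and Future Work}

A connection can be opened in linear time, and the complexity of constructing the medial axis of a multi-layered environment is $\Theta(n+h\log h)$. Overlapping layers thus cost no more, asymptotically, than holes in the plane.

The result is theoretical. We have not implemented the algorithm, and its constants are large, particularly in Theorem~\ref{th:csw} and in the rounds of Lemma~\ref{l:glue}. A simple randomized algorithm with the same bound would be of practical interest.

We also do not know whether Corollary~\ref{c:mesh} can be improved to \BigO{N+h\log h}. By Theorem~\ref{th:main}, it would suffice to erase the interior mesh vertices within that time.

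\end{document}
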